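# Complete asymptotic expansions for random walks stopped at curved boundaries, and sequential inference of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the joint law of the exit time, exit position and overshoot of a multidimensional random walk stopped at a smooth curved boundary. The expansions hold to every order and in total variation, in both the nonlinear renewal regime and the diffusion regime. They yield sequential $t$-tests, and confidence bounds after optional stopping, whose error probabilities are correct to $O(N^{-r})$ for any prescribed $r$, with no parametric model. They also yield complete expansions for large deviation crossing probabilities and for the killed Euler scheme. The observations are assumed to have a Schwartz density, and we show that no finite degree of smoothness suffices.

## 1. Introduction

The design and analysis of a sequential experiment depend on the law of a random walk when it first leaves a region. Keener [14] found one correction term for this law for a multivariate walk and a linear boundary. He used it to correct confidence intervals for a secondary mean, and he pointed to curved boundaries and higher-order corrections as the missing steps. This paper supplies both.

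**Previous results.** Let $N$ be the scale of the sample size.

- *Renewal regime* (fixed drift, boundary at distance $N$). For curved boundaries, one or two correction terms are known in dimension one [13, 24, 28], and the first is known in several dimensions (Lai and Wang [19]). Woodroofe's "very weak" expansions [27] require a parametric model and an average over the parameter.
- *Diffusion regime* (drift $N^{-1/2}$, boundary at distance $N^{1/2}$). Siegmund's first correction [22] was extended to curved boundaries by Bakirov [1] for Gaussian walks and by Keener [15] for smooth functionals of one-dimensional walks. Gobet and Menozzi [11] obtained it for multidimensional Euler schemes. Mannella [20] derives a second term formally in dimension one.
- *Complete expansions* are known for one-dimensional walks and straight boundaries. See Borovkov [6], Blanchet and Glynn [4], Denisov, Tarasov and Wachtel [10], and Tarasov [26].
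- *Nonparametric inference.* Existing corrections remove the $N^{-1/2}$ term of the coverage error [9, 14, 18].

**What is new.** Theorems 1 and 2 give all orders, in all dimensions, for curved boundaries, uniformly over all events. Theorem 3 extends the Talay–Tubaro expansion [25] to killed diffusions. Theorem 4 shows that optional stopping puts no limit on the order of accuracy of nonparametric inference.

**Sources of the method.** We build an approximate solution of the forward equation from a smooth part and a boundary layer. Boundary layers for one-dimensional walks, curved boundaries included, go back to Korolyuk [7, 16]. I know that literature only at second hand, and the case $d=1$ of Theorem 2 may overlap with it. Keener [15] was also guided by matched asymptotics. Theorem 4 draws on iterated correction [12] and on extrapolation from small samples [3]. Short sequential runs are used for first-order inference in [5].

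**Limits.** Our smoothness assumption is stronger than those used for first-order results; Proposition 5 shows that some such strengthening is necessary. We do not treat lattice data, boundaries with corners, or the transition between the two regimes. Theorem 4 is asymptotic and makes no claim about small samples.

## 2. Results

Let $\zeta_1,\zeta_2,\dots$ be i.i.d. in $\mathbb R^{d_0}$ with a density $f$ in the Schwartz class. Let $\xi(w)=(w,\psi(w))\in\mathbb R^d$, where $\psi$ is a polynomial map, possibly absent. Assume that $1$ and the coordinates of $\xi$ are linearly independent. The extra coordinates carry sample moments. Put

$$S_k=\sum_{i\le k}\xi(\zeta_i),\qquad \mu=E\xi(\zeta_1),\qquad \Sigma=\operatorname{Cov}\xi(\zeta_1),\qquad \epsilon=N^{-1/2}.$$

Call a vector *basic* if it lies in $\mathbb R^{d_0}\times\{0\}$. If $\psi$ is absent, every vector is basic. We write $O(N^{-\infty})$ for a quantity that is $O(N^{-M})$ for every $M$. *Overwhelming probability* means probability $1-O(N^{-\infty})$.

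**Parameters.** In Theorems 1 and 2 and Corollary 1, the data may depend smoothly on a parameter $\vartheta$ in a compact box, with $f$ varying smoothly in Schwartz space and the hypotheses holding uniformly. The errors are then uniform and the coefficients are smooth in $\vartheta$.

In the renewal regime, $\vartheta$ may also be a *head start*. This means that $(k,S_k)$ is replaced everywhere by $(k,S_k)+\sqrt N\vartheta$. The Gaussian factors below are then translated.

### 2.1 The renewal regime

Let $\phi$ be smooth on $\mathbb R^{1+d}$, let $0\le t_0<t_*$, and put $y_*=(t_*,t_*\mu)$. Assume:

- **(R1)** $\phi(t,t\mu)>0$ on $[t_0,t_*)$, $\phi(y_*)=0$, and $\nabla\phi(y_*)\cdot(1,\mu)<0$.
- **(R2)** $\nabla_x\phi(y_*)$ is basic and nonzero, say with $\partial_{x_1}\phi(y_*)\ne0$.

Define

$$\tau=\min\{k\ge t_0N:\phi(k/N,S_k/N)\le0\},\qquad R=-N\phi(\tau/N,S_\tau/N).$$

Put $Y_k=(s_k,X_k)=\epsilon\,((k,S_k)-Ny_*)$, and let $X_k'$ be $X_k$ without its first coordinate.

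**Theorem 1.** *There are functions $\rho_j(s,x',r)$ such that, for every $J$,*

$$P(\tau=k,\ X_k'\in dx',\ R\in dr)=\epsilon\sum_{j<J}\epsilon^j\rho_j(s_k,x',r)\,dx'\,dr$$

*up to a signed measure in $(k,x',r)$ of total variation $O(\epsilon^J)$. Each $\rho_j$ is one fixed Gaussian function of $(s,x')$ times a polynomial in $(s,x')$ whose coefficients are Schwartz functions of $r\ge0$. For $j=0$ the polynomial has degree zero.*

Let $\mathsf N$ be the standard normal distribution function.

**Corollary 1.** *Let $h$ be smooth near $y_*$ with $h(y_*)=0$, and let $T=\sqrt N\,h(\tau/N,S_\tau/N)$.*

*(i) If $\nabla_xh(y_*)$ and $\nabla_x\phi(y_*)$ are linearly independent, there are $\sigma_h>0$ and polynomials $P_j$ such that, for every $J$ and uniformly in $c$,*

$$P(T\le c)=\mathsf N(c/\sigma_h)+\sum_{1\le j<J}N^{-j/2}P_j(c)\,e^{-c^2/2\sigma_h^2}+O(N^{-J/2}).$$

*(ii) If the full gradients $\nabla h(y_*)$ and $\nabla\phi(y_*)$ are linearly independent, such an expansion holds for $T+N^{-1/4}Z$, where $Z$ is an independent standard normal variable.*

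**Corollary 2 (large deviations).** *Let $d=1$ and $\phi(t,x)=b(t)-x$. Suppose $e^{\lambda w}f(w)$ is Schwartz for $\lambda$ in an open interval containing $0$, with integral $e^{\Lambda(\lambda)}$. Let $K$ be a compact interval. For $t\in K$, suppose that $\Lambda'(\lambda_t)=b(t)/t$ has a solution $\lambda_t\ge0$ in that open interval, and that (R1) holds with $t_*=t$ and with $b(t)/t$ in place of $\mu$. Then, uniformly for $t=k/N\in K$,*

$$P(\tau=k)=N^{-1/2}e^{-N(\lambda_tb(t)-t\Lambda(\lambda_t))}\Big(\sum_{j<J}a_j(t)N^{-j/2}+O(N^{-J/2})\Big),$$

*with smooth $a_j$ and $a_0>0$.*

### 2.2 The diffusion regime

We use a space-time $\mathcal Y$ and a weight $\omega$:

- in the renewal regime, $\mathcal Y=\mathbb R^{1+d}$ and $\omega(y)=1+|y|$;
- in the diffusion regime, $\mathcal Y=(0,1]\times\mathbb R^d$ and $\omega(t,x)=1+|x|+1/t$.

A smooth function of $(\epsilon,\vartheta,y)$, with $\epsilon\in[0,1]$, is *tempered* if each derivative is $O(\omega^C)$ for some $C$. It is *rapid* if each derivative is $O(\omega^{-C})$ for every $C$. If further unbounded variables occur, their norms are added to $\omega$. By Taylor's formula, a rapid function has a complete expansion in powers of $\epsilon$ with rapid coefficients.

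Now put $X_k=\epsilon(S_k-k\mu)$ and $Y_k=(k/N,X_k)$. Let $\Phi(\epsilon,y)$ be tempered and write $\Phi_0=\Phi(0,\cdot)$. Define

$$\tau=\min\{k\ge k_N:\Phi(\epsilon,Y_k)\le0\},$$

where $1\le k_N\le N^\beta$ for some $\beta<1$. Assume:

- **(D1)** All derivatives of $\Phi_0$ of positive order are bounded, and $\Phi_0(0,0)>0$. For some $c>0$, $\nabla_x\Phi_0$ is basic and has length at least $c$ on $\{|\Phi_0|<c\}$.
- **(D2)** $P(\tau\le N^{1-\gamma})=O(N^{-\infty})$ for every $\gamma>0$.

If $\Phi$ does not depend on $\epsilon$, (D2) follows from Doob's inequality and the finiteness of all moments. Dependence on $\epsilon$ allows studentized stopping rules.

**Theorem 2.** *There are rapid functions $u(\epsilon,y)$, $v(\epsilon,y,z)$ for $z\ge0$, and $\rho(\epsilon,y,z)$ for $z\le0$, such that*

$$P(\tau=k,\ X_k\in dx)=\epsilon\,\rho(\epsilon,y,\Phi/\epsilon)\,1_{\{\Phi\le0\}}\,dx,\qquad y=(k/N,x),$$

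$$P(\tau>N,\ X_N\in dx)=\{u(\epsilon,y)+\epsilon\,v(\epsilon,y,\Phi/\epsilon)\}\,1_{\{\Phi>0\}}\,dx,\qquad y=(1,x).$$

*The errors are $O(N^{-\infty})$ in total variation, uniformly in $k\le N$. The function $u(0,1,\cdot)$ is the time-one density of Brownian motion with covariance $\Sigma$, killed on leaving $\{\Phi_0>0\}$. In particular, there are smooth $a_j,\bar a_j$ such that, uniformly in $k\le N$,*

$$N\,P(\tau=k)=\sum_{j<J}\epsilon^ja_j(k/N)+O(\epsilon^J),\qquad P(\tau\le k)=\sum_{j<J}\epsilon^j\bar a_j(k/N)+O(\epsilon^J).$$

**Theorem 3 (killed Euler scheme).** *Let $b,\sigma\in C_b^\infty([0,1]\times\mathbb R^d)$ with $\sigma\sigma^{\top}\ge cI$. Let $Z_0=x_0$ and*

$$Z_{k+1}=Z_k+\epsilon^2b(k/N,Z_k)+\epsilon\,\sigma(k/N,Z_k)\zeta_{k+1},$$

*with $\zeta_k$ standard normal. Let $\Gamma(t,x)$ have bounded derivatives of all positive orders, with $|\nabla_x\Gamma|\ge c$ on $\{|\Gamma|<c\}$ and $\Gamma(0,x_0)>0$. For $g\in C_c^\infty(\{\Gamma(1,\cdot)>0\})$ there are constants $c_j$ such that, for every $J$,*

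$$E\big[g(Z_N);\ \Gamma(k/N,Z_k)>0\text{ for all }k\le N\big]=\sum_{j<J}c_jN^{-j/2}+O(N^{-J/2}).$$

### 2.3 Inference and sharpness

Let $\theta$ be the mean of the last coordinate of $\zeta_1$. Let $\hat\theta_k$ and $\hat\sigma_k^2$ be the sample mean and variance (with divisor $k$) of that coordinate.

**Theorem 4.** *Fix $\alpha\in(0,\frac12)$ and $r>0$. There are procedures, not depending on $f$, with the following properties.*

*(a) **Sequential $t$-test.** Let $d_0=1$ and let $b$ be smooth and positive on $[0,1]$. Define $c_\alpha$ by $P(\max_{t\le1}B_t/b(t)\ge c_\alpha)=\alpha$, where $B$ is standard Brownian motion. There is a critical value $\hat c=c_\alpha+O(N^{-9/20})$, computed from the first $O(N^{1/10}\log N)$ observations, such that for every Schwartz density with $\theta=0$,*

$$P\big(k\hat\theta_k\ge\hat c\,\hat\sigma_k\sqrt N\,b(k/N)\text{ for some }N^{3/4}\le k\le N\big)=\alpha+O(N^{-r}).$$

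*(b) **Confidence bounds after stopping.** Let $\tau$ be as in §2.1, with a known $\phi$ that involves only time and the sums of the $\zeta_i$. Put $c_\alpha=\mathsf N^{-1}(1-\alpha)$. There is a statistic*

$$L=\hat\theta_\tau-\big(c_\alpha+O(N^{-9/20})\big)\hat\sigma_\tau/\sqrt\tau$$

*with $P(L\ge\theta)=\alpha+O(N^{-r})$. This holds for every Schwartz density such that (R1) and (R2) hold and $\nabla_x\phi(y_*)$ is not parallel to the coordinate axis being estimated. The last condition can be dropped if $c_\alpha$ is replaced in $L$ by $c_\alpha-N^{-1/4}Z$, with $Z$ as in Corollary 1.*

The nonrandomized case of (b) includes Keener's problem of a secondary mean. Upper bounds follow by symmetry, so there are intervals with both tail errors correct to $O(N^{-r})$. The constants in $O(N^{-r})$ depend on $f$.

**Proposition 5.** *Let $d=1$ and $f(w)\propto[w(1-w)]^\beta$ on $[0,1]$, with $\beta>-1$. Let $\phi(t,x)=\frac12-\frac14(t-1)^2-x$ and $t_0=0$. Then (R1) and (R2) hold with $t_*=1$, and $P(R>1)\asymp\epsilon^{\beta+2}$.*

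Taking $\beta$ large and not an integer shows that Theorem 1 fails for compactly supported $C^M$ densities, for every $M$. Taking $\beta$ near $-1$ shows that, for curved boundaries, moment and Cramér conditions do not give even a two-term expansion with the error rate of [14].

## 3. Boundary layers

### 3.1 Conventions

Write $g\approx g'$ if $|g-g'|\le C_M\epsilon^M\omega^{-M}$ for every $M$. We use two standard facts.

**Borel summation.** Given rapid functions $g_j$, there is a rapid $g$ such that $g-\sum_{j<J}\epsilon^jg_j$ is $\epsilon^J$ times a rapid function, for every $J$.

**Localization.** Suppose $g$ and $g'$ are $O(\omega^{-M})$ for every $M$. Suppose also that for every $M$ there is a $\gamma>0$ with $g-g'=O(\epsilon^M)$ on $\{\omega\le\epsilon^{-\gamma}\}$. Then $g\approx g'$. Indeed, the difference is $O(\epsilon^M)$ everywhere, and we take the geometric mean of the two bounds.

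We study the operator

$$\mathcal Tg(y)=\int g\big(y-\epsilon\,\Xi(\epsilon,y,w)\big)f(w)\,dw$$

and the region $D=\{\Phi>0\}$ under three assumptions.

- **(H1)** $\Xi$ and each of its derivatives are bounded by powers of $1+|w|$. The time component of $\Xi$ is $1$ in the renewal case and $\epsilon$ in the diffusion case. In the diffusion case functions on $\mathcal Y$ are extended by zero to $t\le0$.
- **(H2)** $\Phi$ is tempered and $\nabla\Phi_0\in C_b^\infty$. On the *collar* $\{|\Phi_0|<c\}$ we have $|\nabla_x\Phi_0|\ge c$ and
$$\nabla\Phi_0(y)\cdot\Xi(0,y,w)=\nu(y)\cdot w+\nu_0(y),\qquad|\nu(y)|\ge c.$$
Let $q_y$ be the density of $\nu(y)\cdot\zeta_1+\nu_0(y)$. It is a Schwartz function.
- **(H3)** In the renewal case, $\nu$ and $\nu_0$ do not depend on $y$, and $q_y$ has negative mean. In the diffusion case, $\Xi(0,y,\zeta_1)$ has mean zero, its spatial covariance $a(y)$ is uniformly positive definite, and $\partial_\vartheta\Phi_0\in C_b^\infty$.

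Since $\omega(y)\le C\,\omega(y-\epsilon\Xi)(1+|w|)^C$, the operator $\mathcal T$ preserves bounds $O(\omega^{-M})$, the relation $\approx$, and rapid functions.

A *profile* is a rapid function $v(\epsilon,y,z)$ on $z\ge0$ or on $z\le0$. Its *layer* is, respectively,

$$[v]_+=v(\epsilon,y,\Phi/\epsilon)\,1_D\qquad\text{or}\qquad[v]_-=v(\epsilon,y,\Phi/\epsilon)\,1_{D^c}.$$

If $|\Phi_0|\ge c/2$ and $\omega\le\epsilon^{-\gamma}$ with $\gamma$ small, then $|\Phi/\epsilon|\ge c/(4\epsilon)$. So, modulo $\approx$, profiles may be cut off to the collar. Formulas for profiles are asserted only on $\{|\Phi_0|<c/2\}$.

### 3.2 The half-line problem

Let $\mathcal S_\pm$ be the Schwartz functions on $\pm z\ge0$, extended by zero. For a Schwartz probability density $q$, put

$$WV(z)=V(z)-\int_0^\infty q(z-r)V(r)\,dr,\qquad z\ge0.$$

**Lemma 1.** *If $q$ has negative mean, $W:\mathcal S_+\to\mathcal S_+$ is an isomorphism. If $q$ has mean zero, $W:\{\text{constants}\}\oplus\mathcal S_+\to\mathcal S_+$ is an isomorphism. In each case the inverse depends smoothly on $q$.*

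*Proof.* Let $\mathcal A=\mathbb C\delta\oplus\mathcal S_+\oplus\mathcal S_-$. The transform $\hat\kappa(\lambda)=\int e^{i\lambda z}\kappa(dz)$ is a topological isomorphism from $\mathcal A$ onto $C^\infty(\mathbb R\cup\{\infty\})$, where $1/\lambda$ is the coordinate at $\infty$ [8, §1]. So $\mathcal A$ is a convolution algebra, with closed subalgebras $\mathcal A_\pm=\mathbb C\delta\oplus\mathcal S_\pm$.

For $V$ bounded and supported in $[0,\infty)$, let $W[\kappa]V$ be the restriction of $\kappa*V$ to $[0,\infty)$. This operator preserves $\mathcal S_+$. Considering supports gives

$$W[\kappa_-*\kappa*\kappa_+]=W[\kappa_-]\,W[\kappa]\,W[\kappa_+]\qquad(\kappa_\pm\in\mathcal A_\pm).$$

Let $\beta_\pm=\delta-e^{-|z|}1_{\{\pm z>0\}}$, so that $\hat\beta_\pm=\lambda/(\lambda\pm i)$. Define

$$\hat\kappa=(1-\hat q)(1-i/\lambda)\quad\text{(negative mean)},\qquad\hat\kappa=(1-\hat q)(1+\lambda^{-2})\quad\text{(mean zero)}.$$

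In both cases $\hat\kappa$ is smooth on $\mathbb R\cup\{\infty\}$, $\hat\kappa(0)>0$ and $\hat\kappa(\infty)=1$. For $\lambda\ne0$ both factors have positive real part. Hence $\hat\kappa$ avoids $(-\infty,0]$, and its principal logarithm equals $\hat\ell_++\hat\ell_-$ with $\ell_\pm\in\mathcal S_\pm$.

The convolution exponentials $\kappa_\pm=\exp\ell_\pm$ are invertible in $\mathcal A_\pm$. In the two cases, respectively,

$$W=W[\beta_-]W[\kappa_-]W[\kappa_+],\qquad W=W[\beta_-]W[\kappa_-]W[\kappa_+]W[\beta_+].$$

Each factor is invertible:

- $W[\kappa_\pm]$ has inverse $W[\exp(-\ell_\pm)]$ on $\mathcal S_+$;
- $W[\beta_-]$ has inverse $h\mapsto h+\int_z^\infty h$ on $\mathcal S_+$;
- $W[\beta_+]$ maps $\{\text{constants}\}\oplus\mathcal S_+$ onto $\mathcal S_+$, with inverse $h\mapsto h+\int_0^zh$.

Every operation used is smooth in $q$. ∎

Write $W_y$ for the operator with kernel $q_y$. This kernel is a smooth function of $(\vartheta,\nu(y),\nu_0(y))$, which stays in a compact set and has bounded derivatives. Therefore $W_y^{-1}$ takes profiles to profiles, plus a rapid function of $y$ in the diffusion case.

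### 3.3 One step near the boundary

**Lemma 2.** *Let $u(\epsilon,y)$ be rapid and let $v$ be a profile.*

*(i) If $v(0,y,z)=0$ whenever $\Phi_0(y)=0$, then $[v]_\pm\approx\epsilon[v']_\pm$ for some profile $v'$.*

*(ii) $\mathcal T[v]_+\approx[v^\sharp]_++[v^\sharp]_-$, where $v^\sharp$ is rapid on $z\in\mathbb R$ and*

$$v^\sharp(0,y,z)=\int_0^\infty q_y(z-r)\,v(0,y,r)\,dr.$$

*(iii) $1_D\mathcal T(u1_{D^c})\approx[u^\flat]_+$ and $1_{D^c}\mathcal T(u1_D)\approx[u^\natural]_-$, for profiles with*

$$u^\flat(0,y,z)=u(0,y)\int_{-\infty}^0q_y(z-r)\,dr,\qquad u^\natural(0,y,z)=u(0,y)\int_0^\infty q_y(z-r)\,dr.$$

*Proof.* (i) Integrating along the flow of $\nabla_x\Phi_0/|\nabla_x\Phi_0|^2$ gives $v(0,y,z)=\Phi_0v_1$ with $v_1$ rapid. Write $v=v|_{\epsilon=0}+\epsilon v_2$ and $\Phi=\Phi_0+\epsilon\Phi_1$. Since $\Phi=\epsilon z$ in a layer, we can take $v'=(z-\Phi_1)v_1+v_2$.

(ii) and (iii). Put

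$$A(\epsilon,y,w)=\frac{\Phi(\epsilon,y)-\Phi(\epsilon,y-\epsilon\Xi)}{\epsilon}=\int_0^1\nabla\Phi(\epsilon,y-s\epsilon\Xi)\cdot\Xi\,ds.$$

Each left side is the value at $z=\Phi/\epsilon$ of an integral

$$I=\int V(\epsilon,y-\epsilon\Xi,z-A)\,1_{\{\pm(z-A)>0\}}\,f(w)\,dw.$$

In (ii), $V=v$. In (iii), $V=u$ does not depend on its last argument, and $z$ and $z-A$ have opposite signs.

Fix $J$. By localization and the decay of $f$, we may restrict to $\omega(y)\le\epsilon^{-\gamma}$ and $|w|\le\epsilon^{-\gamma}$, with $\gamma$ small depending on $J$. Then $|A|\le\epsilon^{-1/2}$. If $|\Phi_0|\ge c/2$, then $|z|\ge c/(4\epsilon)$ and $I=O(\epsilon^\infty)$. So assume that $y$ is in the collar.

Write $A=\nu\cdot w+\nu_0+\epsilon B$ and change variables to

$$w'=w+\epsilon B\,\nu/|\nu|^2.$$

On our region this map is a $C^1$-small perturbation of the identity. It is therefore invertible, and the derivatives of its inverse up to order $J+1$ are $O(\epsilon^{-C_J\gamma})$. We may restrict further to $|w'|\le\frac12\epsilon^{-\gamma}$. Now $r:=z-A=z-\nu\cdot w'-\nu_0$, so up to $O(\epsilon^\infty)$,

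$$I=\int_{\pm r>0}V(\epsilon,y-\epsilon\Xi,r)\,f(w)\,\Big|\det\frac{\partial w}{\partial w'}\Big|\,dw'.$$

For fixed $(y,z)$, the discontinuity of the integrand no longer moves with $\epsilon$. Taylor's formula gives, uniformly in $z$,

$$I=\sum_{j<J}\epsilon^jI_j(y,z)+O(\epsilon^{J-C_J'\gamma}),\qquad I_j=\int_{\pm r>0}a_j(y,w',r)\,dw'.$$

Each $a_j$ is a finite sum of products of a derivative of $V$ at $(0,y,r)$, a derivative of $f$ at $w'$, and a tempered function of $(y,w')$. It does not depend on $J$ or $\gamma$. We have restored the integration over all $w'$, at a cost of $O(\epsilon^\infty)$.

It remains to show that $I_j$ is rapid. Treat $r$ as a free variable. Let $b_j(y,\cdot,r)$ be the density of the image of $a_j\,dw'$ under $w'\mapsto\nu\cdot w'+\nu_0$. Its Fourier transform is $e^{i\lambda\nu_0}\hat a_j(y,\lambda\nu,r)$. Since $|\nu|\ge c$, the function $b_j(y,s,r)$ is rapid in $(y,s)$, and

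$$I_j(y,z)=\int_{\pm r>0}b_j(y,z-r,r)\,dr.$$

In (ii), $b_j$ is also rapid in $r$, so $I_j$ is rapid on $z\in\mathbb R$. In (iii), $b_j$ does not depend on $r$ and $|z-r|=|z|+|r|$, so $I_j$ is rapid on the relevant half-line.

A Borel sum of the $I_j$ is the required profile. The formulas at $\epsilon=0$ follow from $a_0=V(0,y,r)f(w')$. ∎

### 3.4 Approximate solutions

In the diffusion case, Taylor's formula gives, for rapid $u$,

$$(I-\mathcal T)u=\epsilon^2(\mathcal Lu+\epsilon u'),\qquad\mathcal L=\partial_t+\tilde b\cdot\nabla_x-\tfrac12\operatorname{tr}(a\nabla_x^2).\tag{1}$$

Here $u'$ is rapid and $a,\tilde b\in C_b^\infty$.

**Lemma 3.** *In the diffusion case, let $F(y)$ and $g(y)$ be rapid. There is a rapid $u(y)$ with $\mathcal Lu=F$ on $\{\Phi_0>0\}$ and $u=g$ on $\{\Phi_0=0\}$. Moreover $(\mathcal Lu-F)1_D\approx0$.*

*Proof.* By subtracting $g$ we may assume $g=0$. Cut off the vector field $-\partial_t\Phi_0\,\nabla_x\Phi_0/|\nabla_x\Phi_0|^2$ to the collar. Its flow turns $\{\Phi_0>0\}$ into a cylinder. The same construction removes the dependence of the domain on $\vartheta$. These maps have bounded displacements and derivatives.

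We now use Schauder theory [17, Ch. IV, Theorem 5.2]. Consider a uniformly parabolic operator with $C_b^\infty$ coefficients on a cylinder with uniformly smooth, possibly unbounded base. The Dirichlet problem with compatible data has a unique solution in each parabolic Hölder class $C^{2+l}$, $l>0$ not an integer. Its norm is bounded by a constant times the corresponding norms of the data.

Take zero initial data. All compatibility conditions hold because $F$ vanishes to infinite order at $t=0$. So $u\in C_b^\infty$, and by the equation $u$ also vanishes to infinite order at $t=0$.

The same applies to the operator conjugated by $(1+|x|^2)^M$. By uniqueness, $(1+|x|^2)^Mu\in C_b^\infty$ for every $M$. Difference quotients give the same bounds for derivatives in $\vartheta$. Finally, Seeley's extension [21] along the flow of $\nabla_x\Phi_0/|\nabla_x\Phi_0|^2$ makes $u$ rapid on all of $\mathcal Y$.

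For the last claim, $\mathcal Lu-F$ vanishes to infinite order on $\{\Phi_0=0\}$. On $D\cap\{\Phi_0\le0\}\cap\{\omega\le\epsilon^{-\gamma}\}$ we have $|\Phi_0|\le C\epsilon^{1/2}$ if $\gamma$ is small. Localization finishes the proof. ∎

**Lemma 4.** *(a) In the renewal case, for every profile $h$ there is a profile $v$ with $1_D(I-\mathcal T)[v]_+\approx[h]_+$.*

*(b) In the diffusion case, for every rapid $F$ there is $U=u1_D+\epsilon[v]_+$, with $u$ and $v$ rapid, such that $1_D(I-\mathcal T)U\approx\epsilon^2F1_D$. At $\epsilon=0$, $u$ solves $\mathcal Lu=F$ in $\{\Phi_0>0\}$ and vanishes on $\{\Phi_0=0\}$.*

*Proof.* (a) Put $v_0=W_y^{-1}h(0,y,\cdot)$. By Lemma 2(ii),

$$1_D(I-\mathcal T)[v_0]_+\approx[h]_+-\epsilon[h_1]_+$$

for some profile $h_1$. Repeat with $h_1$, and take a Borel sum of the resulting series $\sum\epsilon^jv_j$.

(b) Call any expression $\epsilon^2F1_D+[h]_+$ a *source*. Given a source, use Lemma 1 to solve

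$$W_y\big(g(y)+v_0(y,\cdot)\big)=h(0,y,\cdot).$$

Use Lemma 3 to solve $\mathcal Lu_0=F(0,\cdot)$ with boundary values $g$. Put $U_0=u_01_D+[v_0]_+$. By Lemma 2,

$$1_D(I-\mathcal T)U_0\approx1_D(I-\mathcal T)u_0+[u_0^\flat+v_0-v_0^\sharp]_+.$$

By (1) and Lemma 3, the first term is $\approx\epsilon^2(F-\epsilon F_1)1_D$ with $F_1$ rapid.

At $\epsilon=0$ the profile in the second term is $W_y(u_0(y)+v_0(y,\cdot))$. This equals $h(0,y,\cdot)$ on $\{\Phi_0=0\}$. By Lemma 2(i), the second term is $\approx[h]_+-\epsilon[h_1]_+$.

Thus $U_0$ reproduces the source up to $\epsilon$ times another source. Iterate and take Borel sums. At the first step $h=0$, so $g=0$ and $v_0=0$. This gives the stated form. ∎

The last lemma converts a layer into an ordinary expansion.

**Lemma 5.** *Let $\rho$ be a profile and $\Psi=(\Phi,\Psi')$ a tempered map into $\mathbb R^d$. Suppose that on each time slice $x\mapsto\Psi(0,y)$ is uniformly bi-Lipschitz on a uniform neighbourhood of the support of $\rho$. Then, up to total variation $O(\epsilon^\infty)$ uniformly over slices, the image of $[\rho]_-\,dx$ under $x\mapsto(\Phi/\epsilon,\Psi')$ has density $\epsilon\tilde\rho$, with $\tilde\rho$ rapid.*

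*Proof.* Restrict to $\omega\le\epsilon^{-\gamma}$ and $|z|\le\epsilon^{-\gamma}$, which loses mass $O(\epsilon^\infty)$. There $\Psi(\epsilon,\cdot)$ is a $C^1$-small perturbation of $\Psi(0,\cdot)$, so it is invertible. The image density at $(z,\psi')$ is

$$\epsilon\,\rho(\epsilon,y,z)\,|\det\partial x/\partial\Psi|,\qquad\text{evaluated where }\Psi=(\epsilon z,\psi').$$

Taylor expansion in $\epsilon$ gives rapid coefficients that do not depend on $\gamma$, and a remainder $O(\epsilon^{J-C_J\gamma})$ in $L^1$. Choose $\gamma$ small for each $J$ and take a Borel sum. ∎

## 4. Proofs of the expansions

### 4.1 The free walk and stability

We need the van der Corput estimate [23, Proposition 2.1]. For a real polynomial $Q$ of degree at most $n$, the integral of $e^{iQ}g$ over a convex subset of the unit ball is at most $C\|Q\|^{-1/n}\|g\|_{C^1}$ in modulus. Here $\|Q\|$ is the sum of the absolute values of the nonconstant coefficients.

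Apply this to $Q=\lambda\cdot\xi$ on a grid of small cubes. Translation changes $\|Q\|$ by at most a polynomial factor, and $f$ is Schwartz. Summing gives $|Ee^{i\lambda\cdot\xi(\zeta_1)}|\le C|\lambda|^{-1/n}$.

So some power of the characteristic function is integrable, and all moments are finite. These are the hypotheses of the local Edgeworth theorem [2, Theorem 19.2]. It says that, for large $k$ and $t=k\epsilon^2$, the density of $\epsilon(S_k-k\mu)$ equals

$$\sum_{j<J}\epsilon^jG_j(t,x)+O\big(k^{-J/2}t^{-d/2}(1+|x|/\sqrt t)^{-J}\big).\tag{2}$$

Here $G_0(t,\cdot)$ is the $N(0,t\Sigma)$ density, and $G_j/G_0$ is $t^{-j/2}$ times a polynomial in $x/\sqrt t$. The moment and characteristic function bounds are uniform in $\vartheta$, and hence so is (2).

In both regimes $Y_k-Y_{k-1}=\epsilon\,\Xi(\zeta_k)$, with $\Xi=(1,\xi)$ or $\Xi=(\epsilon,\xi-\mu)$. Let $p$ be the density of $X_k$, and $m$ its density on $\{\tau>k\}$, both viewed as functions on the time slices. For large monitored $k$,

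$$p=\mathcal Tp,\qquad m=1_D\mathcal Tm,$$

and the density of $X_k$ on $\{\tau=k\}$ is $1_{D^c}\mathcal Tm$.

Fix a range of $O(N)$ slices, starting at $k_0$. Write $g\doteq g'$ if the $L^1$ distance is $O(\epsilon^\infty)$ uniformly on the slices concerned. Since $\mathcal T$ is an $L^1$ contraction from each slice to the next, errors add. This gives:

**(S)** *Suppose $\tilde m\doteq m$ on slice $k_0$ and $\tilde m\doteq1_D\mathcal T\tilde m$ on the later slices. Then $m\doteq\tilde m$, and the exit density is $\doteq1_{D^c}\mathcal T\tilde m$.*

### 4.2 Proof of Theorem 1

With overwhelming probability, $\max_{k\le2Nt_*}|S_k-k\mu|\le N^{9/16}$. We may therefore modify $\phi$ outside a compact set so that all its derivatives are bounded. By (R1), $|s_\tau|<\frac12\epsilon^{-1/4}$ with overwhelming probability. We use the slices with $|s_k|\le\epsilon^{-1/4}$.

Put $\Phi(\epsilon,y)=\epsilon^{-1}\phi(y_*+\epsilon y)$. This function is tempered, $\Phi_0=\nabla\phi(y_*)\cdot y$, and $|\Phi-\Phi_0|\le C\epsilon\omega^2$. Assumptions (H1)–(H3) hold.

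Apply (2) at $(t_*+\epsilon s,\ x-s\mu)$ and expand in $\epsilon s$. On each of our slices,

$$p=\sum_{j<J}\epsilon^jg_j+O(\epsilon^{3J/4})\quad\text{in }L^1,$$

where $g_j(y)$ is a polynomial times $\varphi(y)=G_0(t_*,x-s\mu)$. A head start only translates these functions.

Let $0\le\chi\le1$ be smooth and compactly supported, with $\chi=1$ on $[-1,1]$. Because $\nabla\phi(y_*)\cdot(1,\mu)\ne0$, we have $\omega\le C(1+|x-s\mu|)$ on the support of $\chi(\Phi_0)$. So each $\chi(\Phi_0)g_j$ is rapid. Their Borel sum $G$ satisfies $G\doteq\chi(\Phi_0)p$.

On our slices, $|Y_k|\le C\epsilon^{-1/4}$ and $|Y_k-Y_{k-1}|\le\epsilon^{1/2}$ with overwhelming probability. Hence the probability that $\Phi$ changes sign in a step starting from $\{|\Phi_0|\ge1\}$ is $O(\epsilon^\infty)$. Lemma 2(iii) gives

$$1_D\mathcal T(p1_{D^c})\doteq[G^\flat]_+,\qquad1_{D^c}\mathcal T(p1_D)\doteq[G^\natural]_-.$$

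By Lemma 4(a), choose $v$ with $1_D(I-\mathcal T)[v]_+\approx-[G^\flat]_+$. Put $\tilde m=p1_D+[v]_+$. Since $p=\mathcal Tp$,

$$\tilde m-1_D\mathcal T\tilde m=1_D\mathcal T(p1_{D^c})+1_D(I-\mathcal T)[v]_+\doteq0.$$

On the first slice, $[v]_+\doteq0$ because $v$ is rapid, and $m\doteq p1_D$ because stopping by then has probability $O(\epsilon^\infty)$. By (S),

$$\text{exit density}\doteq[\rho]_-,\qquad\rho=G^\natural+v^\sharp.\tag{3}$$

Both sides have total mass $O(\epsilon^\infty)$ on the remaining slices. Apply Lemma 5 with $\Psi=(\Phi,x')$, and note that $R=-\Phi(\epsilon,Y_\tau)/\epsilon$. Taylor expansion of $\tilde\rho$ gives the asserted expansion.

It remains to check the form of the $\rho_j$. The Taylor coefficients in $\epsilon$ of $\Phi$ and $A$ are polynomials, $\nu$ is constant, and $W^{-1}$ acts on $z$ alone. So, near $\{\Phi_0=0\}$, every coefficient constructed above is a finite sum of terms

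$$\varphi(y)\times(\text{polynomial in }y)\times(\text{Schwartz function of }z).$$

At leading order the polynomial is constant. Lemma 5 differentiates these terms, multiplies them by polynomials, and restricts them to the hyperplane $\{\Phi_0=0\}$. On that hyperplane $\varphi$ is a nondegenerate Gaussian function of $(s,x')$. ∎

### 4.3 Proofs of the corollaries

*Corollary 1.* We may assume that $h$ has bounded derivatives. Then $T=H(\epsilon,Y_\tau)$, where $H=\epsilon^{-1}h(y_*+\epsilon y)$ is tempered and has polynomial Taylor coefficients in $\epsilon$. Poisson summation gives

$$\Big|\epsilon\sum_kg(s_k)-\int g\Big|\le C_j\,\epsilon^j\|g^{(j)}\|_{L^1}\qquad(j\ge2).\tag{4}$$

(i) Complete $(\Phi,H)$ to spatial coordinates by adding linear functions, and apply Lemma 5 to (3). Integrate out all coordinates except $H$, and sum over $k$ using (4).

This expands the law of $T$ in total variation. Its terms are polynomials times one Gaussian density, which is centred if there is no head start. Comparing total masses shows that the terms with $j\ge1$ integrate to zero. Their primitives are therefore again polynomials times that Gaussian.

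(ii) Write

$$P(T+\sqrt\epsilon Z\le c)=E\,\mathsf N\big((c-H)/\sqrt\epsilon\big)$$

in the coordinates $(s_k,x',r)$ of Theorem 1. Each $s$-derivative of the integrand costs at most a factor $\epsilon^{-1/2}$ times a polynomial. By (4), the sum over $k$ may be replaced by an integral, with error $O(\epsilon^\infty)$.

Now $s$ is a continuous variable. The proof of Lemma 5 applies on $\mathbb R^{1+d}$, with $\Phi$ and $H$ among the coordinates, and gives a density for $H$ as in (i). Convolution with the law of $\sqrt\epsilon Z$ acts on its expansion as the series $\exp(\frac\epsilon2\partial_c^2)$. This preserves the stated form. ∎

*Corollary 2.* Let $E_t$ denote expectation under the density $e^{\lambda_tw-\Lambda(\lambda_t)}f(w)$. For $t=k/N$,

$$P(\tau=k)=e^{-N(\lambda_tb(t)-t\Lambda(\lambda_t))}\,E_t[e^{-\lambda_tR};\ \tau=k].$$

Apply Theorem 1 with parameter $t\in K$ and $J+1$ terms. Here $s_k=0$, so $a_j(t)=\int_0^\infty e^{-\lambda_tr}\rho_j(0,r)\,dr$. The function $\rho_0$ is a probability density and is a Gaussian in $s$ times a function of $r$. Hence $a_0>0$. ∎

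### 4.4 Proof of Theorem 2

Assumptions (H1)–(H3) follow from (D1). Choose a smooth cutoff $\chi(y)$ equal to $1$ near the origin. Take its support inside $\{t<\frac12\}$, and so small that $\Phi_0$ is positive on a compact neighbourhood $K$ of it.

Since $\Phi$ is tempered, there is a small $\gamma>0$ such that $\Phi>0$ on $K\cap\{t\ge\epsilon^\gamma\}$ for small $\epsilon$, and $k_0:=\lceil N\epsilon^\gamma\rceil\ge k_N$. We use the slices $k_0\le k\le N$.

Each $(1-\chi)G_j$ is rapid. Let $G$ be their Borel sum. By (2), $(1-\chi)p\doteq G$. By (1), $(I-\mathcal T)G=\epsilon^2F$ with $F$ rapid. Since $p=\mathcal Tp$,

$$(I-\mathcal T)(\chi p)\doteq-\epsilon^2F.$$

Take $U=u1_D+\epsilon[v]_+$ from Lemma 4(b), and put $\tilde m=\chi p+U$. Then $\tilde m$ vanishes off $D$ and $\tilde m\doteq1_D\mathcal T\tilde m$.

On slice $k_0$ we have $1/t\ge\frac12\epsilon^{-\gamma}$, so $U\doteq0$ and $G\doteq0$ there. Thus $\tilde m\doteq p$ on that slice, and $p\doteq m$ by (D2). Now (S) gives $m\doteq\tilde m$. At $k=N$ this is the second formula of the theorem.

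A step from the support of $\chi$ to $D^c$ must leave $K$, which has probability $O(\epsilon^\infty)$. By Lemma 2, the exit density is therefore

$$\doteq1_{D^c}\mathcal TU\approx[u^\natural+\epsilon v^\sharp]_-\approx\epsilon[\rho]_-.$$

The last step is Lemma 2(i), which applies because $u(0,\cdot)$ vanishes on $\{\Phi_0=0\}$. For $k\le k_0$, both sides of the first formula have mass $O(\epsilon^\infty)$.

At $\epsilon=0$, the function $(1-\chi)G_0-u$ is a bounded solution of the heat equation in $\{\Phi_0>0\}$. It has zero initial data and boundary values $G_0$. Subtracting it from $G_0$ shows that $\chi G_0+u$ is the killed Brownian density.

Finally, split $\rho$ by a uniform partition of unity into pieces on which $\Phi_0$ can replace one coordinate $x_i$. Apply Lemma 5 to each piece and integrate. The sum over the pieces converges because $\rho$ is rapid. We obtain

$$P(\tau=k)=\epsilon^2\,\bar\rho(\epsilon,k/N)+O(\epsilon^\infty),$$

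where $\bar\rho$ is smooth and vanishes to infinite order at $t=0$. Taylor's formula and the Euler–Maclaurin formula give the last two expansions. ∎

### 4.5 Proof of Theorem 3

Let $t$ denote the remaining time. Put $\Phi(t,x)=\Gamma(1-t,x)$ and

$$\Xi=\big(\epsilon,\ -\sigma(1-t,x)w-\epsilon\,b(1-t,x)\big).$$

Then (H1)–(H3) hold. The expected payoff $V(t,x)$ satisfies $V(0,\cdot)=g$, and $V=1_D\mathcal TV$ on the slices $t=k/N>0$.

Expand $\epsilon^{-2}(I-\mathcal T)\sim\sum_j\epsilon^j\mathcal L_j$, where the $\mathcal L_j$ are differential operators and $\mathcal L_0=\mathcal L$. We choose smooth functions $g_j(t,x)$ successively, with $g_0(0,\cdot)=g$ and $g_j(0,\cdot)=0$ for $j\ge1$, such that

$$\sum_{i\le j}\mathcal L_ig_{j-i}\ \text{ vanishes to infinite order at }t=0.$$

This condition determines the Taylor series of $g_j$ in $t$ recursively, with coefficients supported in $\operatorname{supp}g$. Borel's lemma realizes these series by functions supported in one compact subset of $D$.

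Let $\tilde g$ be a Borel sum of $\sum\epsilon^jg_j$ with $\tilde g(\epsilon,0,\cdot)=g$. On the slices $t>0$ we have $(I-\mathcal T)\tilde g=\epsilon^2F+O(\epsilon^\infty)$, with $F$ rapid.

Take $U$ from Lemma 4(b). Then $\tilde g-U$ has initial value $g$ and satisfies the recursion for $V$ up to $O(\epsilon^\infty)$ in the supremum norm. Since $\mathcal T$ contracts that norm, $V=\tilde g-U+O(\epsilon^\infty)$. At the interior point $(1,x_0)$ the layer is $O(\epsilon^\infty)$, and the remaining terms are smooth in $\epsilon$. ∎

## 5. Proof of Theorem 4

The expansions say that error probabilities are smooth functions of $N^{-1/2}$ and of the starting point. We can therefore extrapolate them from miniature trials run on the first few observations. An iteration then removes the bias caused by reusing those observations.

**Step 1: smoothness.** Let $T(n,\vartheta)$ be the statistic of a trial of scale $n$ with head start $\sqrt n\,\vartheta$ and time component $\vartheta_0\ge0$, defined as follows.

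- In (a), $\xi=(w,w^2)$ and the trial takes $n$ new observations. Its horizon is $N'=n+\sqrt n\,\vartheta_0$. The statistic is the maximum of $k\hat\theta_k/(\hat\sigma_k\sqrt{N'}\,b(k/N'))$ over $N'^{3/4}\le k\le N'$.
- In (b), $\xi=(w,w_{d_0}^2)$ and the statistic is $\sqrt\tau(\hat\theta_\tau-\theta)/\hat\sigma_\tau$. In the randomized version we add $n^{-1/4}Z$, with a fresh $Z$ for each trial. Until Step 5 we treat $\theta$ as known.

Undefined values are set to zero. We claim that, uniformly for small $(\vartheta,\Delta)$,

$$P\big(T(n,\vartheta)\ge c_\alpha+\Delta\big)=\Pi(n^{-1/2},\vartheta,\Delta)+O(n^{-\infty}),\tag{5}$$

where $\Pi$ is smooth, $\Pi(0)=\alpha$, and $a:=\partial_\Delta\Pi(0)$ is a known nonzero number.

For (b), apply Corollary 1 to

$$h(t,x)=\frac{x_{d_0}-t\theta}{(x_{d_0+1}-x_{d_0}^2/t)^{1/2}}$$

and take a Borel sum. The spatial gradient of $h$ at $y_*$ lies along the axis being estimated, so part (i) applies in the nonrandomized case. Since $\nabla h\cdot(1,\mu)=0\ne\nabla\phi\cdot(1,\mu)$ at $y_*$, part (ii) always applies. Anscombe's theorem gives $\sigma_h=1$, so $a=-\mathsf N'(c_\alpha)$.

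For (a), let $\sigma^2$ be the variance of $f$ and put $\epsilon=n^{-1/2}$. In the variables of §2.2,

$$\hat\sigma^2=\frac{\sigma^2t+\epsilon(x_2+\vartheta_2)}{t+\epsilon\vartheta_0}-\frac{\epsilon^2(x_1+\vartheta_1)^2}{(t+\epsilon\vartheta_0)^2}.$$

This function is tempered and equals $\sigma^2$ at $\epsilon=0$. With overwhelming probability it is close to $\sigma^2$ at all monitored times. So we may replace the square root by a function $\varrho\in C_b^\infty$ that agrees with it near $\sigma^2$ and satisfies $\varrho\ge\sigma/2$.

The event in (5) is then $\{\tau\le n\}$ for

$$\Phi=(c_\alpha+\Delta)\,\varrho(\hat\sigma^2)\sqrt{1+\epsilon\vartheta_0}\;b\Big(\frac{t+\epsilon\vartheta_0}{1+\epsilon\vartheta_0}\Big)-x_1-\vartheta_1.$$

Here $\Phi_0=(c_\alpha+\Delta)\sigma b(t)-x_1-\vartheta_1$, so (D1) holds. Also $\Phi\ge c'-x_1$ for some $c'>0$, which gives (D2). Theorem 2 yields (5), with

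$$\Pi(0,0,\Delta)=P\big(\max_{t\le1}B_t/b(t)\ge c_\alpha+\Delta\big).$$

By log-concavity of Gaussian measures, $c\mapsto\log P(\max_tB_t/b(t)<c)$ is concave. It is also nondecreasing and negative, and it tends to $0$. Its derivative therefore never vanishes, so $a\ne0$.

**Step 2: restarting.** Put

$$n=\lceil N^{1/10}\rceil,\qquad\delta=n^{-1/2},\qquad\ell=\lceil n\log n\rceil,$$

and fix integers $I\ge4r$ and $M\ge\max(2,20r)$. Divide the first observations into blocks of length $\ell$. Let $T$ be the statistic of the real experiment.

Condition on the first $i\le I$ blocks. In (b) we discard the event, of probability $O(N^{-\infty})$, that the experiment stops within these blocks. Then $T$ has the conditional law of $T(n_i,\vartheta^{(i)})$, where

$$\vartheta^{(i)}=(i\ell,S_{i\ell})/\sqrt{n_i},$$

with $n_i=N-i\ell$ in (a) and $n_i=N$ in (b).

Put $\eta_i=(n_i^{-1/2},\vartheta^{(i)})$. With overwhelming probability $|\eta_i|\le N^{-7/20}$. If this fails, redefine $\eta_i=0$. By (5), for any uniformly small $\Delta$ determined by the first $i$ blocks,

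$$P(T\ge c_\alpha+\Delta)=E\,\Pi(\eta_i,\Delta)+O(N^{-\infty}).\tag{6}$$

**Step 3: estimating $\Pi$.** Write $w=(\eta,\Delta)$ for the argument of $\Pi$. Let $\mathcal G$ be the grid of points whose coordinates all lie in $\{1,2^{-1/2},\dots,M^{-1/2}\}$. Let $\sum_\beta\kappa_\beta g^\beta$ be the polynomial, of degree less than $M$ in each variable, that equals $\Pi(\delta g)$ for $g\in\mathcal G$.

This interpolation reproduces Taylor polynomials of degree less than $M$. Hence, for $|w|\le\delta$,

$$\Pi(w)=\alpha+a\Delta+Q_\kappa(w)+O(\delta^M),\qquad Q_\kappa(w)={\sum_\beta}'\kappa_\beta(w/\delta)^\beta.\tag{7}$$

The prime means that the constant monomial and the monomial $\Delta$ are omitted.

Choose $K(x)=\int_{-\infty}^xK'$, where $K'\in C_c^\infty$ has integral one and vanishing moments of orders $1,\dots,M$. For each $g=(j^{-1/2},g',g'')\in\mathcal G$, run the trial $T(jn,\delta g')$ on the observations of block $i$, and record

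$$K\big((T(jn,\delta g')-c_\alpha-\delta g'')/\delta\big).$$

Record zero if the block runs out, which has probability $O(N^{-\infty})$. By (5) and the moment conditions on $K'$, the record has mean $\Pi(\delta g)+O(\delta^M)$.

Interpolating the records gives coefficient vectors $\hat\kappa^{(i)}$. They are bounded by a constant, depend only on block $i$, and satisfy $E\hat\kappa^{(i)}=\kappa+O(\delta^M)$.

**Step 4: iteration.** Set $\Delta_0=0$ and $\Delta_1=-a^{-1}Q_{\hat\kappa^{(1)}}(\eta_0,0)$. For $i\ge1$ set

$$\Delta_{i+1}=\Delta_i-a^{-1}\big[Q_{\hat\kappa^{(i+1)}}(\eta_i,\Delta_i)-Q_{\hat\kappa^{(i+1)}}(\eta_i,\Delta_{i-1})\big].$$

Then $\Delta_i$ is determined by the first $i$ blocks. Since $\eta_0=(N^{-1/2},0)$, we have $|\Delta_1|\le CN^{-9/20}$.

Every monomial of $Q$ that contains $\Delta$ has degree at least two. So for $|w|\le2N^{-7/20}$,

$$|\partial_\Delta Q_{\hat\kappa}(w)|\le C|w|/\delta^2\le CN^{-1/4}.$$

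By induction, surely,

$$|\Delta_{i+1}-\Delta_i|\le C_iN^{-9/20-i/4}.\tag{8}$$

Let $\pi_i=P(T\ge c_\alpha+\Delta_i)-\alpha$. We claim that

$$\pi_i=-a\,E(\Delta_{i+1}-\Delta_i)+O(\delta^M).\tag{9}$$

For $i=0$ this follows from (6), (7) and the linearity of $Q_\kappa$ in $\kappa$.

For $i\ge1$, apply (6) and (7), conditioning on $i$ blocks, to both $\Delta_i$ and $\Delta_{i-1}$:

$$\pi_i-\pi_{i-1}=a\,E(\Delta_i-\Delta_{i-1})+E\big[Q_\kappa(\eta_i,\Delta_i)-Q_\kappa(\eta_i,\Delta_{i-1})\big]+O(\delta^M).$$

By the induction hypothesis, the first term on the right equals $-\pi_{i-1}+O(\delta^M)$. In the second term we may replace $\kappa$ by $\hat\kappa^{(i+1)}$, by independence and linearity, at a cost of $O(\delta^M)$. This proves (9).

By (8) and (9), $\pi_I=O(N^{-I/4})+O(\delta^M)=O(N^{-r})$. Put $\hat c=c_\alpha+\Delta_I$. In (a), $\hat c$ is known before monitoring begins, so (a) is proved.

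**Step 5: inversion in (b).** Carry out the construction with a trial value $\theta'$ in place of $\theta$. This gives functions $T(\theta')$ and $\hat c(\theta')$. If the experiment stops before $I$ blocks are complete, put $\hat c=c_\alpha$. The bound (8) holds for every $\theta'$.

With overwhelming probability, each miniature statistic is affine in $\theta'$ with slope $O(\sqrt n)$. Then each $\hat\kappa^{(i)}$ is Lipschitz in $\theta'$ with constant $O(n)$. By the recursion, so is $\hat c$.

With overwhelming probability, $T(\theta')$ is affine with slope at most $-c\sqrt N$. Hence $T(\theta')-\hat c(\theta')$ is continuous and strictly decreasing. Put

$$L=\inf\{\theta':T(\theta')<\hat c(\theta')\}.$$

Outside an event of probability $O(N^{-\infty})$, we have $L\ge\theta$ exactly when $T(\theta)\ge\hat c(\theta)$. Step 4 gives the error probability, and (8) gives the stated form of $L$. ∎

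## 6. Proof of Proposition 5

Here $\mu=\frac12$, and (R1) and (R2) are immediate. The boundary at step $k$ is $b_k=N/2-(k-N)^2/(4N)$, so $\tau\le3N$. Put

$$\eta_k=b_k-b_{k+1}=\frac{2(k-N)+1}{4N},\qquad E_k=\{S_k<b_k,\ S_{k+1}>b_{k+1}+1\}.$$

Then $\{\tau=k+1,\ R>1\}=E_k\cap\{\tau>k\}$. Since $\zeta_i\le1$, the event $E_k$ is empty for $k<N$. For $N\le k<3N$,

$$P(E_k)=\int_0^{\eta_k}f^{*k}(b_k-x)\,P(\zeta_1>1-\eta_k+x)\,dx,$$

and $P(\zeta_1>1-x)\asymp x^{\beta+1}$ on $[0,1]$.

Since $f\in L^q$ for some $q>1$, a power of $\hat f$ is integrable, and (2) applies. It gives

$$f^{*k}(b_k-x)\le C_M\,\epsilon\,(1+\epsilon(k-N))^{-M}$$

for every $M$, and $f^{*k}(b_k-x)\ge c\epsilon$ when $k-N\le2\sqrt N$. Summing the upper bound gives $P(R>1)\le C\epsilon^{\beta+2}$.

For the lower bound, take $\sqrt N\le k-N\le2\sqrt N$. The probabilities $P(E_k)$ for these $k$ sum to at least $c\epsilon^{\beta+2}$. If $E_k$ occurs and $\tau\le k$, then $S_j\ge b_j$ for some $j<k$, and so

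$$0\le S_k-S_j<b_k-b_j=\frac{(k-j)(2N-k-j)}{4N}\le\frac{k-j}4.$$

This forces $j<2N-k$, hence $k-j>2\sqrt N$. By Hoeffding's inequality, all these events together have probability at most $CN^2e^{-\sqrt N/4}$. The lower bound follows. ∎
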